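# A short proof of Thomas's embedding of the higher Stasheff–Tamari orders in the higher Bruhat orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas proved that the first higher Stasheff–Tamari order $S(n,d)$ embeds in the higher Bruhat order $B(n-1,d)$, and that the image consists of the superconsistent sets. We give a short elementary proof for all $n$ and $d$. The embedding is read off from the parity of the intervals that a simplex misses, and it has an explicit left inverse. An extremal argument then identifies the image.

## 1. The theorem and its history

Put $m=n-1\ge d$ and $[m]=\{1,\dots,m\}$. We write $U+v$ and $U-v$ for adding and deleting an element. The letters $X,Y,Z$ always denote subsets of $[m]$ of sizes $d,d+1,d+2$. Their elements are listed increasingly from index 1, as in $X=\{x_1<\dots<x_d\}$.

**Higher Stasheff–Tamari orders** [KV, ER]. Identify each *vertex* $v\in\{0,\dots,m\}$ with the point $(v,v^2,\dots,v^d)$. The convex hull of these points is the cyclic polytope $C(n,d)$. A *triangulation* is a set of $d$-simplices on these vertices which cover $C(n,d)$ and meet in common faces.

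For a set of vertices $B=\{b_0<\dots<b_{d+1}\}$ and $p\in\mathbb Z/2$, put
$$B^{p}=\{B-b_i : i\equiv p \bmod 2\}.$$
Then $B^{d+1}$ and $B^{d}$ are the *lower* and *upper* triangulations of $\operatorname{conv}B$. If a triangulation contains one of them, replacing it by the other gives a new triangulation. This operation is a *flip*, and it is *increasing* if it replaces lower by upper. The poset $S(n,d)$ is the set of triangulations, ordered by sequences of increasing flips.

**Higher Bruhat orders** [MS, Zi]. The *packet* of a set consists of its subsets with one element fewer. Writing $Z_i=Z-z_i$, the packet of $Z$ in lexicographic order is $Z_{d+2},\dots,Z_1$. A set $I\subseteq\binom{[m]}{d+1}$ is *consistent* if it meets every such packet in an initial or a final segment.

The poset $B(m,d)$ consists of the consistent sets, with $I\le I'$ if $I'$ is obtained from $I$ by adding one element at a time through consistent sets. This is Ziegler's standard form of the definition. It agrees with the Manin–Schechtman definition by passing to inversion sets [Zi, Theorem 4.1].

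Following Thomas, $I$ is *superconsistent* if its intersection with each packet is empty, full, an initial segment of odd length, or a final segment of length congruent to $d$ modulo 2.

**The map.** A set $U=\{u_1<\dots<u_k\}\subseteq[m]$ cuts the vertices into $k+1$ nonempty *blocks*. With $u_0=0$ and $u_{k+1}=m+1$, block $j$ is
$$\{v: u_j\le v<u_{j+1}\},\qquad 0\le j\le k.$$
Given a triangulation $T$ and a set $Y$, collapse each of the $d+2$ blocks of $Y$ to a vertex and discard the simplices that degenerate. As we reprove below, the result is the lower or the upper triangulation of $C(d+2,d)$. Let $g(T)$ be the set of those $Y$ for which it is the upper one. This is Thomas's definition, with vertex labels lowered by one.

> **Theorem** (Thomas [T2, Proposition 9.1 and Theorems 9.1, 10.1, 11.1]). The map $g$ takes $S(n,d)$ into $B(n-1,d)$, and
> $$T\le T'\iff g(T)\le g(T').$$
> Its image consists exactly of the superconsistent sets.

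### Previous work

Thomas's is the only complete proof I know. Two later theorems of Williams are related: $S(n,d)$ is a quotient of $B(n,d+1)$ [W1], and the two higher Stasheff–Tamari orders coincide [W2]. Both have much longer proofs than the one below, and neither is used here.

Thomas starts from his earlier bijection between triangulations and *snug partitions* [T1]. He proves consistency by degenerating the polytope and classifying the triangulations of $C(d+3,d)$. He finds the image by building a snug partition from each superconsistent set, through a parity case analysis. He proves that $g$ preserves order using *rectangular orders*. To show that it reflects order, he uses a cubical model of $B(m,d)$, the Kapranov–Voevodsky map $f$ into triangulations one dimension higher, and Rambau's extension and link maps [Ra].

### What is new

The contribution is the proof, which makes three simplifications.

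1. Any simplex that misses only blocks of one parity decides whether $Y\in g(T)$. A single simplex then controls a whole packet, which replaces the degeneration and the classification.
2. A left inverse $\rho$ is defined and checked directly in dimension $d$. This replaces the cubical model, $f$, extensions and links.
3. A short extremal argument shows that $\rho$ is injective on superconsistent sets. This replaces both the construction of snug partitions and the theorem of [T1].

Several ingredients are borrowed. Lemma 1 is a small part of the theorem of [T1], proved here by Sperner's door counting. Describing triangulations by non-crossing faces is standard [Ra, OT]. Lemma 3 uses one of Thomas's rectangular orders. The formula for $\rho$ is a one-sided variant of Rambau's formula for $f$, and Lemma 4 is the corresponding variant of [T2, Theorem 4.1].

The only structural fact we need about either poset is that $\varnothing$ is the minimum of $B(m,d)$ [MS, Zi]. Thomas uses this too, and the appendix gives its short proof.

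## 2. Parities and marks

For $d=0$, the poset $S(n,0)$ is the chain $0<\dots<m$, the poset $B(m,0)$ is the Boolean lattice, and $g(v)=\{1,\dots,v\}$. The theorem is then immediate, so assume $d\ge1$.

Identify $I\subseteq\binom{[m]}{d+1}$ with the function $e:\binom{[m]}{d+1}\to\mathbb Z/2$ that equals $d$ on $I$ and $d+1$ elsewhere. **All equations involving values of $e$ are modulo 2.**

Consistency says that each *word* $e(Z_1),\dots,e(Z_{d+2})$ changes value at most once. Superconsistency says that
$$
e(Z_i)\ne e(Z_{i+1})\quad\Longrightarrow\quad
e(Z_j)=\begin{cases} i & \text{for all } j\le i,\\ i+1&\text{for all } j>i.\end{cases}\tag{S}
$$
Indeed, if $i\equiv d$, the right side describes a final segment of length $i$. Otherwise it describes an initial segment of odd length $d+2-i$.

Given any $e$, call the $j$th smallest element of $Y$ *marked in $Y$* if $e(Y)\ne j$. Put
$$w_e(X)=\max\bigl(\{0\}\cup\{y\in[m]\setminus X : y \text{ is marked in } X+y\}\bigr).$$
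If $w_e(X)<x_1$, we say that $X$ *contributes* the simplex $X+w_e(X)$. Let $\rho(e)$ be the set of contributed simplices. Thus, for a $d$-simplex $A$,
$$A\in\rho(e)\iff w_e(A-\min A)=\min A.\tag{1}$$

## 3. The parity function of a triangulation

Fix a triangulation $T$.

**Lemma 1.** *For every $X$, some simplex of $T$ has one vertex in each block of $X$.*

*Proof.* A *door* is a set $F=\{f_0<\dots<f_{d-1}\}$ with $f_j$ in block $j$. A simplex of the required kind contains one door, and any other $d$-simplex contains zero or two. A door lies in one simplex of $T$ if it is a facet of $C(n,d)$, and in zero or two otherwise. Counting incidences modulo 2, it suffices to show that exactly one door is a facet.

The hyperplane through $F$ has an equation whose value at the vertex $v$ is $\prod_j(v-f_j)$. This is positive at $v=m$. So $F$ is a facet exactly when no vertex lies in the intervals $(f_{j-1},f_j)$ for $j=d-1,d-3,\dots$, where $f_{-1}=-\infty$. For each such $j\ge 0$, this says that $f_j=x_j$ and, if $j>0$, that $f_{j-1}=x_j-1$. Exactly one door satisfies these conditions. ∎

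Say that a simplex *witnesses* $p\in\mathbb Z/2$ for $Y$ if every block of $Y$ that it misses has index congruent to $p$. Lemma 1, applied to $Y-y_j$, gives a simplex of $T$ that misses exactly one block of $Y$, either $j-1$ or $j$. So some parity is witnessed in $T$.

Only one parity is witnessed. Otherwise one simplex of $T$ meets all even blocks and another meets all odd blocks. We then get vertices $v_0<\dots<v_{d+1}$ whose even-indexed and odd-indexed members form two faces of $T$ with no common vertex. But the convex hulls of these faces meet, because the affine dependence among the $v_i$ has the alternating coefficients $1/\prod_{k\ne i}(v_i-v_k)$. This is a contradiction.

Let $e_T(Y)$ be the parity witnessed in $T$. Varying $j$ above shows that every block of that parity is the sole block missed by some simplex. Hence the collapse of $T$ is the upper triangulation if $e_T(Y)=d$, and the lower one otherwise. That is, **$e_T$ is $g(T)$**.

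**Lemma 2.** *The function $e_T$ is superconsistent, and $\rho(e_T)=T$.*

*Proof.* Given $X$, let $A=\{a_0<\dots<a_d\}\in T$ be any simplex as in Lemma 1. An element $y\in[m]\setminus X$ in block $j$ of $X$ splits that block into blocks $j$ and $j+1$ of $X+y$. The simplex $A$ misses the first if $y\le a_j$, and the second otherwise. Therefore
$$y\text{ is marked in }X+y\iff e_T(X+y)=j\iff y\le a_j.\tag{2}$$

Suppose $e_T(Z_i)\ne e_T(Z_{i+1})$, and take $X=Z-z_i-z_{i+1}$. By (2), $z_i\le a_{i-1}<z_{i+1}$. So $A$ misses exactly blocks $i-1$ and $i+1$ of $Z$. Deleting $z_j$ merges blocks $j-1$ and $j$, and lowers the later indices by one. Thus, for $j\le i$, the simplex $A$ can miss only blocks $i-2$ and $i$ of $Z_j$, so it witnesses $i$. For $j>i$, it can miss only blocks $i-1$ and $i+1$, so it witnesses $i+1$. This proves (S).

Now let $X$ be arbitrary. By (2), the $y$ that are marked in $X+y$ fill the intervals $(x_j,a_j]$ for $0\le j\le d$. So $X$ contributes exactly when $a_j=x_j$ for all $j\ge1$, and then it contributes $A$. Hence $\rho(e_T)\subseteq T$. Conversely, each $A\in T$ is a valid choice for $X=A-a_0$, and so is contributed. ∎

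## 4. The two maps preserve order

**Lemma 3.** *If $T'$ is an increasing flip of $T$, then $e_T\le e_{T'}$ in $B(m,d)$.*

*Proof.* Let the flip take place in $B$. Let $R$ be the set of $Y$ for which $B$ meets every block of $Y$, that is,
$$R=\{Y: b_{j-1}<y_j\le b_j\text{ for }1\le j\le d+1\}.$$
For $Y\in R$, the simplex $B-b_i$ witnesses $i$. So $e_T(Y)=d+1$ and $e_{T'}(Y)=d$.

For $Y\notin R$, take $A\in T$ missing just one block. Either $A\in T'$, or $A=B-b_i$ and $b_i$ shares its block with a neighbour $b_{i\pm1}$. In the latter case $B-b_{i\pm1}\in T'$ meets the same blocks as $A$. In both cases $e_T(Y)=e_{T'}(Y)$.

Now switch the values on $R$ from $d+1$ to $d$ one at a time, in weakly decreasing order of
$$y_{d+1}-y_d+y_{d-1}-\cdots.$$
We check that every word stays consistent. This is clear if its packet has at most one member in $R$.

Suppose $Z_i,Z_k\in R$ with $i<k$. Then $k=i+1$. Otherwise $z_{i+1}$ would be the $i$th element of $Z_i$ and the $(i+1)$st of $Z_k$, giving $z_{i+1}\le b_i<z_{i+1}$. So only positions $i$ and $i+1$ of the word are switched.

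If $i>1$, one of $e_T,e_{T'}$ changes value between positions $i-1$ and $i$, so (S) determines all letters before position $i$. The same reasoning applies after position $i+1$. Modulo 2, the word therefore always has the form
$$i+1,\ \dots,\ i+1,\ *,\ *,\ i,\ \dots,\ i.$$
The sets $Z_i$ and $Z_{i+1}$ differ only in their $i$th element, which is larger in $Z_i$. So $Z_i$ is switched first if $i\equiv d+1$, and $Z_{i+1}$ is switched first if $i\equiv d$. Either way, between the two switches the starred letters are $i+1,\ i$, and the word is consistent. ∎

**Lemma 4.** *Let $e,e'$ be consistent and differ only at $Y$. Then either $\rho(e')=\rho(e)$, or, for some $B$, the set $\rho(e)$ contains $B^{e(Y)}$ and replacing this by $B^{e'(Y)}$ gives $\rho(e')$.*

*Proof.* Only the contributions of the sets $X_j=Y-y_j$ can change.

Let $y\in[m]\setminus Y$, and write $Z=Y+y$ with $y=z_k$. The sets $X_j+y$ are the $Z_i$ with $i\ne k$. The word of $Z$ is consistent with either value in position $k$. So, for some $c$, its letters are $c$ before that position and $c+1$ after it. Also, $y$ is the $(k-1)$st element of $Z_i$ for $i<k$, and the $k$th for $i>k$. Hence $y$ is marked in all of the sets $X_j+y$ or in none, and the answer is the same for $e$ and $e'$.

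Let $u$ be the largest $y\notin Y$ that is marked in all of them, or $0$ if there is none. Then
$$w_e(X_j)=\begin{cases}u&\text{if } e(Y)=j,\\ \max(u,y_j)&\text{otherwise,}\end{cases}$$
and likewise for $e'$.

If $u>y_1$, then $w_e(X_1)=w_{e'}(X_1)=u$, and no other $X_j$ contributes. So $\rho(e)=\rho(e')$.

If $u<y_1$, put $B=Y+u$, so that $b_0=u$ and $b_j=y_j$. When $e(Y)=j$, the set $X_j$ contributes $B-b_j$. When $e(Y)\ne j$, it contributes only if $j=1$. In that case $e(Y)=0$ and the contribution is $Y=B-b_0$. So the $X_j$ together contribute exactly $B^{e(Y)}$ to $\rho(e)$. In the same way they contribute $B^{e'(Y)}$ to $\rho(e')$. ∎

## 5. The image, and the end of the proof

**Lemma 5.** *The map $\rho$ is injective on superconsistent functions.*

*Proof.* Let $e\ne e'$ be superconsistent. Among the sets on which they differ, choose $Y$ with the largest sum of elements, and put $X=Y-y_1$.

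Let $y\in[m]\setminus Y$ with $y>y_1$. Write $Z=Y+y$ and $y=z_k$, so $k\ge2$. By the choice of $Y$, the functions agree on $Z_1,\dots,Z_{k-1}$ and differ on $Z_k=Y$. So one of them changes value between positions $k-1$ and $k$. By (S), it takes the value $k-1$ on $Z_1=X+y$, and hence both do. As $y$ is the $(k-1)$st element of $X+y$, it is unmarked there for both functions.

On the other hand, $y_1$ is marked in $X+y_1=Y$ for exactly one of the two functions. Thus exactly one of $w_e(X),w_{e'}(X)$ equals $y_1$. By (1), $Y$ belongs to exactly one of $\rho(e),\rho(e')$. ∎

**Proof of the Theorem.** By Lemmas 2 and 3, $g$ is an order-preserving map into $B(m,d)$ with superconsistent values, and $\rho g$ is the identity.

By Lemma 4, if two consistent sets differ in one element and $\rho$ sends one of them to a triangulation, then it sends the other to a triangulation as well. Any two consistent sets are joined through $\varnothing$ by such steps, and $\rho(g(T))$ is a triangulation for any $T$. So $\rho$ maps all of $B(m,d)$ into $S(n,d)$.

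Adding $Y$ to a consistent set changes $e(Y)$ from $d+1$ to $d$. By Lemma 4, the image under $\rho$ is then unchanged or undergoes an increasing flip. Thus $\rho$ preserves order, and $g(T)\le g(T')$ implies
$$T=\rho g(T)\le\rho g(T')=T'.$$

Finally, let $e$ be superconsistent and put $T=\rho(e)$. Then $e$ and $g(T)$ are superconsistent and have the same image under $\rho$. By Lemma 5, $e=g(T)$. ∎

## Appendix. The minimum of $B(m,d)$

This fact is classical [MS, Zi]. We include a proof for completeness.

Let $I\subseteq\binom{[m]}{d+1}$ be consistent. Call a linear order on $\binom{[m]}d$ *adapted* to $I$ if it lists the packet of each $Y$ lexicographically when $Y\in I$, and in reverse otherwise. We show by induction on $m$, for all $d$, that $\varnothing\le I$ and that an adapted order exists. Both claims are trivial if $d=0$ or $m\le d$.

The sets
$$I'=\{Y\in I:m\notin Y\},\qquad L=\{X\subseteq[m-1]:X+m\in I\}$$
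are consistent on $[m-1]$. Let $\prec$ be adapted to $I'$. For $Y\subseteq[m-1]$, the packet of $Y+m$ is $Y$ followed by the sets $X+m$, with $X$ running lexicographically through the packet of $Y$. Consistency of $I$ on the packet of $Y+m$ therefore says precisely that $L$ meets the packet of $Y$ in a $\prec$-initial segment.

A consistent set on $[m-1]$ remains consistent on $[m]$, so $\varnothing\le I'$ by induction. Adding the sets $X+m$, for $X\in L$, in the order $\prec$ preserves consistency by the preceding paragraph. Hence $\varnothing\le I'\le I$.

For an order adapted to $I$, first list $L$ according to $\prec$. Next list the $d$-sets containing $m$, by an order adapted to $L$ (ignoring the element $m$). Then list the remaining $d$-sets according to $\prec$. The packet of each $Y\subseteq[m-1]$ keeps its $\prec$-order. The packet of $X+m$ appears lexicographically if $X\in L$, and in reverse otherwise. ∎
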